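\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\Cantor}{2^\IN}
\newcommand{\Wei}{\mathcal{W}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\cn}[1]{\ulcorner #1\urcorner}
\newcommand{\Hd}{\operatorname{Hd}}
\newcommand{\Rf}{\operatorname{Rf}}

\title{On the complexity of the algebraic rules of Weihrauch degrees}
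\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computable analysis, Weihrauch lattice, equational theory, third-order arithmetic.}

\begin{document}

\begin{abstract}
We prove that the set of equations valid in the Weihrauch degrees, in the signature of Brattka and Pauly, is $\Pi^2_1$--complete. This is the largest complexity it could have, and the whole quantifier-free theory has the same complexity. Consequently no effective list of algebraic rules is complete, which answers questions of Brattka and Pauly and of Pauly. There is also an equation that is valid if and only if the continuum hypothesis fails. Without the two parallelization operators the equational theory is still undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility orders computational problems by asking whether one call to a problem suffices to solve another. Natural ways of combining problems turn the resulting degrees $\Wei$ into an algebra. \name{Brattka} \& \name{Pauly} \cite{BP18} proved that compositional products and implications always exist, and so arrived at the structure
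\[(\Wei;\ \sqcap,\ \sqcup,\ \times,\ \star,\ \to,\ {}^*,\ \widehat{\phantom{f}},\ 0,\ 1,\ \infty).\]
They established a long list of algebraic rules for it and left open whether the list is complete \cite[Section~4.1]{BP18}. \name{Pauly} \cite{Pau20} later asked whether the quantifier-free theory, with the iteration $^\diamond$ added, is finitely axiomatizable.

The fragments understood so far are decidable. \name{Neumann}, \name{Pauly} \& \name{Pradic} \cite{NPP24} placed the equational theory of $\sqcap,\sqcup,\times,{}^*,1$ at the third level of the polynomial hierarchy. \name{Pradic} \cite{Pra24} decided the equational theory of $\sqcap,\sqcup,\star,{}^\diamond$ and the constants, and axiomatized it for partial Weihrauch degrees. At the other end, \name{Lempp}, \name{Miller}, \name{Pauly}, \name{Soskova} \& \name{Valenti} \cite{LMPSV} showed that the full first-order theory of $(\Wei,\leqW)$ is computably isomorphic to third-order arithmetic. Their proof needs alternating quantifiers, and we know of no earlier undecidability result for equations or quantifier-free formulas.

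We determine the exact complexity of both. A \emph{$\Pi^2_1$ sentence} has the form $(\forall X\subseteq\Cantor)\,\psi$, where $\psi$ is a formula of second-order arithmetic with a predicate for $X$. Their negations are the $\Sigma^2_1$ sentences. A set is \emph{$\Pi^2_1$--complete} if it is many-one equivalent to the set of true $\Pi^2_1$ sentences.

\begin{theorem}
\label{thm:main}
From a $\Pi^2_1$ sentence one can compute an equation that is valid in $\Wei$ if and only if the sentence is true. The equational theory and the universal theory of $\Wei$ are both $\Pi^2_1$--complete.
\end{theorem}

\begin{corollary}
\label{cor:main}
\leavevmode
\begin{enumerate}
\item No finite or computably enumerable set of true first-order sentences about $\Wei$ implies all valid equations, even if further operations such as $^\diamond$ may be used. The same holds for sets definable in second-order arithmetic.
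\item There is an equation which, provably in $\mathrm{ZFC}$, is valid in $\Wei$ if and only if the continuum hypothesis fails.
\end{enumerate}
\end{corollary}

\begin{theorem}
\label{thm:finitary}
The equational theory of $(\Wei;\sqcap,\sqcup,\times,\star,\to,1)$ is $\Sigma^0_1$--hard.
\end{theorem}

The proof rests on three facts. Inequalities in $\sqcap,\sqcup,\times$, taken as hypotheses, can describe an arbitrary first-order theory. With $\star$ and $\to$, hypotheses can be moved inside a single equation. Finally, a reduction is continuous on all instances, including those of very high Turing degree. This lets a countable amount of information constrain a set of reals.

Several tools are borrowed. Moving hypotheses into an equation is a form of \name{Friedman}'s translation \cite{Fri78}. Lemma~\ref{lem:queries} follows the argument of \name{Westrick} \cite{Wes21} and is akin to bar recursion \cite{Spe62}. Lemma~\ref{lem:chase} uses dynamical proofs \cite{CLR01}. Giving each first-order variable its own sort is familiar from algebraic logic \cite{Mad80}, and Lemma~\ref{lem:boolean} is an infinitary \name{Tseitin} transformation \cite{Tse68}. Counterexamples built from independent Turing degrees already appear in \cite{BP18,NPP24}.

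Section~\ref{sec:background} fixes representatives for the operations. Section~\ref{sec:hyp} treats hypotheses, and Section~\ref{sec:fo} encodes first-order theories and proves Theorem~\ref{thm:finitary}. Section~\ref{sec:boolean} gives a normal form for $\Sigma^2_1$ sentences, which is used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Section~\ref{sec:comparison} compares the result with those for related structures.

\section{Background on Weihrauch degrees}
\label{sec:background}

A \emph{problem} $f$ assigns a non-empty set $f(x)\subseteq\Baire$ of \emph{solutions} to each \emph{instance} $x\in\dom f\subseteq\Baire$. We have $f\leqW g$ if from $x\in\dom f$ one can uniformly compute $x'\in\dom g$, and from $x$ and any $y\in g(x')$ an element of $f(x)$. The set $\Wei$ consists of the degrees of problems and an added top element $\infty$. The nowhere defined problem has degree $0$ and the identity has degree $1$. Finite objects are identified with computable points.

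Let $(\Phi_k)_{k\in\Baire}$ be the usual universal family of partial continuous functions. A \emph{code for $A\to B$} is a $k$ such that $\Phi_k$ is defined on $A$ and maps it into $B$. We put $A\oplus B=\{\langle a,b\rangle:a\in A,b\in B\}$ and $A+B=0A\cup1B$.

\begin{definition}
\label{def:ops}
For problems $f,g$ with non-empty domains we use the following representatives.
\begin{enumerate}
\item $(f\sqcup g)(0x)=f(x)$ and $(f\sqcup g)(1x)=g(x)$.
\item $(f\sqcap g)\langle x,y\rangle=f(x)+g(y)$ and $(f\times g)\langle x,y\rangle=f(x)\oplus g(y)$.
\item $f^*$ solves every entry of a finite list of instances. The length of the list is its \emph{count}, and is given by the first digit. $\widehat f$ solves every entry of an infinite sequence of instances.
\item An instance of $f\star g$ is a pair $\langle k,x\rangle$ with $x\in\dom g$ and $k$ a code for $g(x)\to\dom f$. Its solutions are the $\langle y,z\rangle$ with $y\in g(x)$ and $z\in f(\Phi_k(y))$.
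\item $\dom(g\to f)=\dom f$. The solutions for $x$ are the $\langle k,x'\rangle$ with $x'\in\dom g$ and $k$ a code for $g(x')\to f(x)$.
\item $\cn f$ has a single, computable instance, with solution set $\dom f$.
\end{enumerate}
\end{definition}

Item (4) gives the compositional product, see \cite[Definition~2]{Wes21}. With it, item (5) satisfies $f\leqW g\star h\iff(g\to f)\leqW h$ directly from the definitions, and this equivalence characterizes the implication \cite[Section~3]{BP18}. The degree of $\cn f$ is $f\to1$ \cite[Section~5]{BP18}, so $\cn t$ abbreviates a term. All these problems have non-empty domains.

Variables are written in bold face, and the same letter denotes the value of a variable. An inequality $t\leq s$ stands for the equation $t\sqcap s=t$. We need only a few of the conventions of \cite{BP18} for $0$ and $\infty$. If $\bv x\in\{0,\infty\}$, then $(\bv x\to\bv x)=0$ and $\cn{\bv x}\in\{0,\infty\}$. If $\bv x\neq\infty$, then $0\star\bv x=0$.

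\begin{observation}
\label{obs:shape}
Let $\Lambda$ be a meet of terms in which $0$ and $\infty$ do not occur. Suppose that these terms include $1$, a term $\bv p\star F$ with $\bv p$ not in $F$, and for every other variable $\bv x$ either $\bv x\to\bv x$ or $\cn{\bv x}\to\cn{\bv x}$. Then $\Lambda\leq\bv p$ holds whenever some variable is $0$ or $\infty$. Otherwise it holds if and only if an element of $\dom\bv p$ can be uniformly computed from an instance of $\Lambda$.
\end{observation}
\begin{proof}
In the first case $\Lambda=0$ or $\bv p=\infty$. In the second, the term $1$ makes $\Lambda$ computable, so only the forward map of a reduction matters.
\end{proof}

\begin{proposition}
\label{prop:upper}
From a universal sentence about $\Wei$ one can compute an equivalent $\Pi^2_1$ sentence.
\end{proposition}
\begin{proof}
Finitely many problems can be coded by one subset of $\Cantor$. Relative to it, the operations and $\leqW$ are defined by quantifying over numbers and reals. The values $0$ and $\infty$ only require a finite case distinction.
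\end{proof}

\section{Reductions as hypotheses}
\label{sec:hyp}

\subsection{Handlers}

A \emph{certificate} for an inequality $t\leq s$ at $x\in\dom t$ is an element of $(s\to t)(x)$. It consists of an instance $x'$ of $s$ and a code for $s(x')\to t(x)$.

\begin{definition}
Let $P\subseteq\Baire$. A \emph{$P$--handler} for a problem $F$ is an $h$ such that $\Phi_h\langle\kappa,x\rangle\in P$ whenever $x\in\dom F$ and $\kappa$ is a code for $F(x)\to P$. A $P$--handler for $t\leq s$ is one for $s\to t$. We define the terms
\[\Rf_{\bv p}(t\leq s):=\bv p\star(s\to t),\qquad \Hd_{\bv p}(t\leq s):=\bv p\star\cn{\bv p\star(s\to t)}.\]
\end{definition}

Let $P=\dom\bv p$. An instance of $\Hd_{\bv p}(t\leq s)$ is a $P$--handler for $t\leq s$. An instance of $\Rf_{\bv p}(t\leq s)$ is an instance $x$ of $t$ with a code that turns every certificate at $x$ into an element of $P$. So the two terms assert and deny $t\leq s$, with $P$ in the role of falsity.

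\begin{observation}
\label{obs:handlers}
\leavevmode
\begin{enumerate}
\item If $t\leqW s$ relative to an oracle, then for every $P$ this oracle computes a $P$--handler for $t\leq s$.
\item If every computable instance of $t$ has a computable certificate and $P$ is the set of non-computable points, then a code of the identity is a $P$--handler for $t\leq s$.
\end{enumerate}
\end{observation}
\begin{proof}
For (1), apply $\Phi_\kappa$ to the certificate given by the reduction. For (2), a computable $\langle\kappa,x\rangle$ would yield a computable element of $P$.
\end{proof}

A \emph{query machine} is a Type-2 machine that can put questions to finitely many problems. A question is a point computed from the input and the earlier answers, and the answer is an arbitrary solution. The machine may \emph{stop} by naming a program that computes its output from the same data. It \emph{finds an element of $P$} if, whatever the answers, all its questions are instances, it stops, and its output is in $P$.

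\begin{lemma}[Elimination of queries]
\label{lem:queries}
If a query machine finds an element of $P$ on a given input, then an element of $P$ can be uniformly computed from that input and $P$--handlers for the problems queried.
\end{lemma}
\begin{proof}
By the recursion theorem there is a computable $\Psi$ that acts as follows on the input, the handlers and a finite list $\bar y$ of answers. It simulates the machine with these answers. If the machine then stops, $\Psi(\bar y)$ is its output. If it asks a further question $x$ to a problem with handler $h$, then $\Psi(\bar y)=\Phi_h\langle\kappa,x\rangle$, where $\kappa$ is a code of $y\mapsto\Psi(\bar y,y)$. The lists of correct answers form a well-founded tree. By induction on it, $\Psi(\bar y)\in P$ for each of them, including the empty list.
\end{proof}

\subsection{Diagrams}

Call a term \emph{finitary} if it is built from variables by $\sqcap,\sqcup,\times$. In a distributive lattice with least element $0$ we interpret such terms by non-empty downsets. Here $\sqcap$ is intersection, $\sqcup$ is union, $\leq$ is inclusion, and $\bv a\times\bv b$ is the downset generated by $\{a\vee b:a\in\bv a,b\in\bv b\}$.

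Given \emph{generators}, some of them labelled by variables, we define the \emph{$t$--expressions}. For a variable they are the generators with that label. If $\theta$ is a $t$--expression and $\theta'$ a $t'$--expression, then $\theta\wedge\theta'$ is a $(t\sqcap t')$--expression and $\theta\vee\theta'$ is a $(t\times t')$--expression. Each of $\theta,\theta'$, with its side recorded, is a $(t\sqcup t')$--expression. If each variable denotes the downset generated by its generators, then $t$ denotes the downset generated by the $t$--expressions.

Fix a finite set $\Sigma$ of finitary inequalities and a further one, the \emph{goal} $t_0\leq s_0$.

\begin{definition}
A \emph{diagram} consists of generators, at least one for each variable, a $t_0$--expression $\theta_0$, \emph{relations} $\tau\leq\tau'$, and \emph{demands} $\tau\in s$. Here $\tau,\tau'$ are lattice terms in $0$ and the generators, and $s$ is finitary.

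A \emph{model} of the diagram is a distributive lattice with $0$, with values for the generators and downsets for the variables. Each labelled generator must lie in the downset of its label, the relations, the demands and $\Sigma$ must hold, and $\theta_0\notin s_0$.
\end{definition}

These are first-order conditions. So the compactness theorem applies to diagrams, and the finite diagrams without a model are computably enumerable.

Now let the variables denote problems. A \emph{realization} of a diagram gives each generator $\xi$ a set $|\xi|\subseteq\Baire$. For a generator labelled $\bv x$ it specifies an instance of $\bv x$, and $|\xi|$ is its solution set. We put $|0|=\{0^\IN\}$, $|\tau\vee\tau'|=|\tau|\oplus|\tau'|$ and $|\tau\wedge\tau'|=|\tau|+|\tau'|$. For each relation $\tau\leq\tau'$ the realization specifies a code for $|\tau'|\to|\tau|$. A machine is only given the instances and the codes.

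A $t$--expression $\theta$ determines an instance of $t$ with solution set $|\theta|$. Conversely, every instance of $t$ can be effectively written as a $t$--expression in fresh generators. A \emph{round} for $\Sigma$ extends a finite realized diagram as follows. For each $t\leq s$ in $\Sigma$ and each $t$--expression $\theta$ in the old generators, ask $s\to t$ for a certificate at $\theta$. Write the instance of $s$ received as $\theta'$ in fresh generators, and add the relation $\theta\leq\theta'$.

\begin{lemma}
\label{lem:chase}
Given a finite realized diagram without a model, a query machine finds a certificate for the goal at $\theta_0$. It queries $s\to t$ for $t\leq s$ in $\Sigma$. For each demand $\tau\in s$ it also queries the problem of finding an instance $x$ of $s$ and a code for $s(x)\to|\tau|$.
\end{lemma}
\begin{proof}
The machine first asks each demand once and records the answer as a relation $\tau\leq\theta'$ with fresh generators. It then performs rounds. After each round it checks whether, for some $s_0$--expression $\theta$, the inequality $\theta_0\leq\theta$ follows from the relations by the laws of distributive lattices with $0$. This is decidable. Each law is realized by a computable map, so a derivation yields a code for $|\theta|\to|\theta_0|$, and the machine stops with this certificate.

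Suppose some run is infinite. Take the distributive lattice presented by all its generators and relations, and the downsets generated by the labelled generators. The demands hold, and the rounds ensure $\Sigma$. Also $\theta_0\notin s_0$, since a derivation uses only finitely many relations. This is a model, a contradiction.
\end{proof}

\section{First-order theories}
\label{sec:fo}

Let $T$ be a finite theory in a relational language with equality which says that $<$ is a strict linear order. Its axioms are to be of two kinds. A \emph{clause} is the universal closure of $\alpha_1\wedge\dots\wedge\alpha_m\to\beta_1\vee\dots\vee\beta_n$ with atomic $\alpha_i,\beta_i$ and $m,n\geq0$. A \emph{totality axiom} is $(\forall (x_i)_{i\in I})(\exists x_j)\,\alpha$, where $\alpha$ is atomic and its variables are exactly the $x_i$ with $i\in I$ and one further variable $x_j$.

Choose $L=\{1,\dots,\ell\}$ such that $T$ only uses $x_1,\dots,x_\ell$ and $\ell$ is at least three times every arity. In particular $\ell\geq6$. We add to $T$ all logically valid clauses in these variables and all substitution instances of its clauses. We also add $(\exists x_j)\,x_j=x_j$ and $(\forall x_i)(\exists x_j)\,x_i=x_j$ for $i\neq j$. This is effective and does not change the models.

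We use variables $\bv z$, $\bv a_i,\bv w_i,\bv m_i$ for $i\in L$, and $\bv e_\alpha$ for each atomic $\alpha$. Let $I(\alpha)$ be the set of indices of the variables of $\alpha$. Write $\bv a_I$ and $\bv w_I$ for products over $i\in I$, omitting empty products, and put $t_\alpha:=\bv e_\alpha\times\bv a_{L\setminus I(\alpha)}$.

\begin{definition}
$\Sigma(T)$ consists of the following inequalities.
\begin{enumerate}[label=(F\arabic*)]
\item $\bv z\times\bv z\leq\bv z$, \ $\bv m_i\times\bv z\leq\bv m_i$, \ $\bv a_i\sqcup\bv m_i\leq\bv w_i$, \ $\bv e_\alpha\leq\bv a_{I(\alpha)}$, and $\bv w_i\sqcap\bv w_j\leq\bv z$ for $i\neq j$.
\item For each clause,
$\bv a_L\sqcap t_{\alpha_1}\sqcap\dots\sqcap t_{\alpha_m}\leq t_{\beta_1}\sqcup\dots\sqcup t_{\beta_n}\sqcup\bigsqcup_{i\in L}\bv a_{L\setminus\{i\}}$.
\item For each totality axiom, $\bv a_I\times\bv w_j\leq\bv e_\alpha\times\bv m_j$.
\end{enumerate}
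The goal is
\begin{equation}
\tag{G}
\bv w_L\leq\bigsqcup_{i\in L}\bigl(\bv m_i\times\bv w_{L\setminus\{i\}}\bigr).
\end{equation}
\end{definition}

One should think of $\bv w_i$ as the $i$--th copy of the universe, of $\bv a_i$ as its points, and of $\bv m_i$ as its proper subsets.

\subsection{From lattices to structures}

Suppose that downsets of a distributive lattice satisfy $\Sigma(T)$, and let $W_i\in\bv w_i\setminus\bv m_i$ for $i\in L$. By (F1), $\bv z$ is an ideal. A \emph{point} is a prime filter disjoint from $\bv z$, and $\supp a$ is the set of points containing $a$. Then $\supp$ is a lattice homomorphism. By the prime filter theorem, $\supp a\subseteq\supp b$ if and only if $a\leq b\vee\zeta$ for some $\zeta\in\bv z$.

We replace each downset by the family of all subsets of supports of its members. This preserves inclusion, $\sqcap$ and $\sqcup$, and turns $\times$ into $\{A\cup B:A\in\bv a,B\in\bv b\}$. By (F1) we now have $\bv z=\{\emptyset\}$ and $\supp W_i\notin\bv m_i$. The \emph{sorts} $V_i:=\bigcup\bv w_i$ are pairwise disjoint, and the members of $\bv a_i$ and $\bv m_i$ are subsets of $V_i$. Put $U_i:=\supp W_i\cap\bigcup\bv a_i$.

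\begin{lemma}
\label{lem:structure}
There are a model $M$ of $T$ and surjections $v\mapsto[v]$ from each $U_i$ onto $M$ with the following properties.
\begin{enumerate}
\item For $v_i\in U_i$, the formula $\alpha$ holds of the $[v_i]$ if and only if $\{v_i:i\in I(\alpha)\}\in\bv e_\alpha$.
\item If $i\neq1$ and $A\in\bv a_i$, then $[\,\cdot\,]$ is constant on $A\cap U_i$.
\item Suppose that smaller downsets $\bv x^0\subseteq\bv x$ also satisfy $\Sigma(T)$ and $W_i\in\bv w_i^0$. Then every totality axiom, applied to points of the sets $U_i\cap\bigcup\bv a_i^0$, has a witness in $U_j\cap\bigcup\bv a_j^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $\alpha$ holds at points $v_i\in U_i$ if the condition in (1) is met. For a full tuple this means $\{v_1,\dots,v_\ell\}\in t_\alpha$, as the sorts are disjoint. A set meeting every sort is not in any $\bv a_{L\setminus\{i\}}$. So (F2) shows that every clause holds at every tuple.

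For a totality axiom and $v_i\in U_i$ with $i\in I$, (F3) gives
\[\{v_i:i\in I\}\cup\supp W_j=A\cup B\quad\text{with }A\in\bv e_\alpha,\ B\in\bv m_j.\]
The $v_i$ lie in $A$ because $B\subseteq V_j$. Some $v_j\in\supp W_j$ is not in $B$, and so lies in $A$. From $\bv e_\alpha\leq\bv a_{I(\alpha)}$ we get $v_j\in U_j$. Thus $v_j$ is a witness, and in particular every $U_j$ is non-empty. The same argument with the smaller downsets proves (3).

For $v\in U_i$ and $v'\in U_j$ with $i\neq j$, write $v\approx v'$ if $x_i=x_j$ holds at them. This relation is symmetric, it is transitive across three distinct sorts, and every point has a partner in every other sort. Every chain $v\approx v'\approx v''\approx v'''$ can be shortened. This is clear unless it alternates between two sorts. In that case a partner of $v'$ in a third sort is a partner of all four points, so $v\approx v'''$. Hence the equivalence relation generated by $\approx$ agrees with $\approx$ on points of different sorts. Let $M$ be its set of classes. Each class meets every $U_i$.

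Consider two atomic formulas with the same relation symbol, evaluated at equivalent arguments. They have the same truth value, because valid clauses let us compare each with that symbol applied to a block of variables occurring in neither. This defines the relations of $M$ so that (1) holds. Hence $M\models T$.

For (2), let $v,v'\in A\cap U_i$. Choose $v_1\in U_1$ with $[v_1]=[v]$, and one point of each remaining $U_j$. Together with $A$ these points form a set in $\bv a_L$ that meets every sort. By (F2) for the trichotomy clause, this set lies in $t_\beta$ for $\beta$ one of $x_1<x_i$, $x_1=x_i$, $x_i<x_1$. So $\beta$ holds at both $(v_1,v)$ and $(v_1,v')$. It must be the equation, and $[v']=[v]$.
\end{proof}

\subsection{From structures to problems}
\label{subsec:mu}

Let $M$ be a model of $T$ with universe $\IN$, and put $V=L\times\IN$. Let $(G_v)_{v\in V}$ be pairwise Turing incomparable points that all compute some $E$. For $A\subseteq V$ define
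\[\mu(A):=\{vy:\ v\in V,\ G_v\leqT y,\text{ and }y\not\leqT G_v\text{ if }v\in A\}.\]
If $A\subseteq B$, then $\mu(B)\subseteq\mu(A)$. If $vy\in\mu(A)$ and $v'y'\in\mu(B)$, then $v\langle y,y'\rangle\in\mu(A\cup B)$; for $v\neq v'$ this uses incomparability. An element $vy$ of $\mu(A\cap B)$ lies in $\mu(A)$ if $v\notin A$, and in $\mu(B)$ otherwise. So, uniformly in the characteristic functions, $\mu(A\cup B)$ is Medvedev equivalent to $\mu(A)\oplus\mu(B)$, and $\mu(A\cap B)$ to $\mu(A)+\mu(B)$. Finally, $\mu(A)$ has a $G_v$--computable element if and only if $v\notin A$.

In the following problems each instance \emph{carries} a set $A\subseteq V$, and its solution set is $\mu(A)$.
\begin{itemize}
\item $\bv z$ and $\bv w_i$ have one instance each, carrying $\emptyset$ and $\{i\}\times\IN$ respectively.
\item The instance $n$ of $\bv a_i$ carries $\{(i,n)\}$, and that of $\bv m_i$ carries $\{i\}\times(\IN\setminus\{n\})$.
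\item $\bv e_\alpha$ has an instance carrying $\{(i,n_i):i\in I(\alpha)\}$ for each tuple satisfying $\alpha$ in $M$, and one more carrying $\emptyset$.
\end{itemize}
An instance of a finitary term carries the set obtained by reading $\sqcap$ as intersection and $\times$ as union. Its solution set is uniformly equivalent to $\mu$ of that set. So to prove $t\leqW s$ it suffices to compute, from an instance of $t$, an instance of $s$ that carries a superset.

\begin{lemma}
\label{lem:problems}
These problems satisfy $\Sigma(T)$ by reductions computable in $M$. No certificate for (G) is computable in $E$.
\end{lemma}
\begin{proof}
(F1) is immediate. In (F2), the instance of $\bv a_L$ names a tuple, and the left side carries a subset of its points, which we can compute. If the $i$--th point is missing, we use $\bv a_{L\setminus\{i\}}$. Otherwise all $\alpha_i$ hold at the tuple, and we use $t_\beta$ for some conclusion $\beta$ that holds there. In (F3) we search for a witness $n$ and use the instance $n$ of $\bv m_j$.

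The left side of (G) carries $V$, and each instance of the right side misses some $v$. That instance has a $G_v$--computable solution. An $E$--computable certificate would therefore give a $G_v$--computable element of $\mu(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finitary}]
Given a first-order sentence, Skolemize it, replace functions by their graphs, and add a linear order without a greatest element. This gives a theory $T$ as above which has a model if and only if the sentence has an infinite model. Having no infinite model is $\Sigma^0_1$--complete.

Let $\Lambda$ be the meet of $1$, the terms $\bv x\to\bv x$ for the variables of $\Sigma(T)$, the terms $\Hd_{\bv q}(I)$ for $I\in\Sigma(T)$, and $\Rf_{\bv q}(\mathrm G)$. We show that $\Lambda\leq\bv q$ is valid if and only if $T$ has no model.

Suppose $T$ has no model. An instance of $\Lambda$ provides an instance of every variable of $\Sigma(T)$ and an instance $\theta_0=W_1\vee\dots\vee W_\ell$ of $\bv w_L$. These form a realized diagram. In a model of it we would have $W_i\notin\bv m_i$ for all $i$, so it has none by Lemma~\ref{lem:structure}. Lemma~\ref{lem:chase} finds a certificate at $\theta_0$, and the instance of $\Rf_{\bv q}(\mathrm G)$ turns this into an element of $\dom\bv q$. Now apply Lemma~\ref{lem:queries} and Observation~\ref{obs:shape}.

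If $T$ has a model, it has one on $\IN$, computable in some $E$. Use the problems above and $\dom\bv q=\{y:y\not\leqT E\}$. By Lemma~\ref{lem:problems} and Observation~\ref{obs:handlers}(1), $\Lambda$ has an $E$--computable instance, while $\bv q$ has none.
\end{proof}

\section{Boolean systems on Cantor space}
\label{sec:boolean}

We identify binary strings with numbers, write $\varepsilon$ for the empty string, and write $[S]$ for the set of paths of a tree $S$.

\begin{definition}
A \emph{Boolean system} consists of primitive recursive trees $S\subseteq2^{<\IN}$ and $S_0,S_1\subseteq(2\times2)^{<\IN}$. A \emph{solution} is a pair of disjoint sets $X_0,X_1\subseteq\Cantor$ such that for every $\pi\in[S]$ there are $j\in\{0,1\}$ and $\beta\in X_j$ with $(\pi,\beta)\in[S_j]$.
\end{definition}

Thus each $\pi$ names an infinite disjunction of literals, and $X_1$ is the set of true propositional letters. Every solution extends to a partition of $\Cantor$.

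\begin{lemma}
\label{lem:boolean}
From a $\Sigma^2_1$ sentence one can compute a Boolean system that has a solution if and only if the sentence is true.
\end{lemma}
\begin{proof}
Let the sentence be $(\exists X)\,\psi$. Represent a number $n$ by any sequence whose first $1$ is at position $n$, and relativize number quantifiers to $\Cantor\setminus\{0^\IN\}$. Replace each atom not involving $X$ by the effectively closed relation ``if all numerical arguments contain a $1$, then the atom holds''. Now $\psi$ is a first-order sentence over $\Cantor$ in variables $y_1,\dots,y_n$. It is built by $\neg,\vee,\exists$ from atoms $y_i\in X$ and effectively closed relations.

Take a letter $[\beta]$ for each $\beta\in\Cantor$, and a letter $[\chi,\bar\beta]$ for each subformula $\chi$ and $\bar\beta\in(\Cantor)^n$. Impose the following disjunctions, for all $\bar\beta$ and $\gamma$.
\begin{itemize}
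\item The finite disjunctions that express $[y_i\in X,\bar\beta]\leftrightarrow[\beta_i]$ and the truth tables of $\neg$ and $\vee$, and the unit $[\psi,\bar\beta]$.
\item $\neg[\chi,\bar\beta(\gamma/y_i)]\vee[\exists y_i\chi,\bar\beta]$ \ and \ $\neg[\exists y_i\chi,\bar\beta]\vee\bigvee_{\gamma'}[\chi,\bar\beta(\gamma'/y_i)]$.
\item For a closed relation $\chi$, the unit $[\chi,\bar\beta]$ if $\bar\beta$ satisfies $\chi$. In addition, for every $\bar\beta$, the disjunction which contains $\neg[\chi,\bar\beta]$ and which also contains $[\chi,\bar\beta]$ exactly if $\bar\beta$ satisfies $\chi$.
\end{itemize}
The satisfying assignments are exactly those induced by sets $X$ satisfying $\psi$. The letters form a finite disjoint union of powers of $\Cantor$, which is computably homeomorphic to $\Cantor$. The disjunctions are indexed by an effectively closed subset of such a union. Negative and positive occurrence of a letter are effectively closed relations. These three closed sets are the path sets of primitive recursive trees $S,S_0,S_1$, which can be found effectively.
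\end{proof}

Fix a Boolean system. A \emph{cover} is a triple $(N,D_0,D_1)$, where $D_0,D_1$ are sets of strings of length at most $N$, such that:
\begin{enumerate}[label=(C\arabic*)]
\item every string of length $N$ extends a member of $D_0\cup D_1$;
\item for every $\pi\in S$ of length $N$ there are $j$ and $\sigma\in D_j$ with $(\pi{\upharpoonright}|\sigma|,\sigma)\in S_j$.
\end{enumerate}
Let $R_j(\sigma,\nu)$ say that $\nu$ codes a cover and $\sigma$ extends no member of its $D_j$. This is primitive recursive. A cover $\nu$ \emph{avoids} a pair $(A_0,A_1)$ of sets of strings if $R_j(\sigma,\nu)$ holds for both $j$ and all $\sigma\in A_j$.

\begin{lemma}
\label{lem:cover}
Let the partition $(X_0,X_1)$ be a solution, and let $A_0,A_1$ be trees with $[A_j]\cap X_j=\emptyset$. Then a cover avoiding $(A_0,A_1)$ can be computed from $A_0$ and $A_1$.
\end{lemma}
\begin{proof}
Let $D_j$ be the set of strings of length at most $N$ outside $A_j$. Since $A_0\cap A_1$ has no path, (C1) holds for large $N$. Every $\pi\in[S]$ has $j$ and $\sigma\notin A_j$ with $(\pi{\upharpoonright}|\sigma|,\sigma)\in S_j$. So by K\H{o}nig's lemma (C2) holds for large $N$. We search for such an $N$.
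\end{proof}

\section{The main equation}
\label{sec:main}

\subsection{Definition}

Fix a Boolean system. Let $T$ be a theory as in Section~\ref{sec:fo} with symbols for $<$, zero, successor, $R_0$, $R_1$, and the graphs of the functions in a primitive recursive definition of $R_0,R_1$. Its axioms say that zero exists and is least, that every element has a successor which is the next element in the order, that the graphs are functional, and that the defining equations hold. The standard model of $T$ is computable. In every model the numerals form an initial segment, on which $R_0$ and $R_1$ have their true values.

Below, $j\in\{0,1\}$. Let $\Sigma_{\mathrm{in}}$ consist of $\Sigma(T)$ and these finitary inequalities:
\begin{enumerate}[label=(I\arabic*)]
\item $\bv d_1\sqcap(\bv w_2\times\bv w_3)\leq\bv a_2\times\bv a_3$;
\item $\bv g_j\sqcap\bv w_1\leq\bv a_1$;
\item $\bv g_j\sqcap(\bv a_1\times\bv a_i)\leq\bv e_\alpha\sqcup\bv a_1\sqcup\bv a_i$ for $i=2,3,4$, where $\alpha$ is $R_j(x_2,x_1)$, $R_{1-j}(x_3,x_1)$ and $x_1<x_4$ respectively.
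\end{enumerate}
Let $\Sigma_{\mathrm{out}}$ consist of $\Sigma(T)$ and these inequalities:
\begin{enumerate}[label=(O\arabic*)]
\item $\bv f_i\leq\bv d_i\times(\bv u\to\bv f_i)$ \ and \ $\bv f_i\leq\cn{\bv c_i}$ \ for $i=1,2$;
\item $\bv w_2\times\bv w_3\leq\bv z\times\bv f_1$ \ and \ $\cn{\bv c_1\star\bv u^*}\leq\bv b_0\times\bv b_1$;
\item $\cn{\bv q}\leq\bv f_2$;
\item $\cn{\bv q}\leq\widehat{\bv r}$, \ $\widehat{\bv r}\leq\cn{\bv q}$ \ and \ $\bv r\leq1$.
\end{enumerate}
There are two key inequalities and a second goal:
\begin{gather}
\tag{K$_j$}
\bigl((\bv a_2^*\star\bv b_j)\sqcap\bv w_2\bigr)\times\bigl((\bv a_3^*\star\bv b_{1-j})\sqcap\bv w_3\bigr)\times\bv w_1\times\bv w_4\ \leq\ \bv g_j\times\bv m_1\times\bv a_4^*,\\
\tag{G$'$}
\cn{\bv q}\ \leq\ \bv d_2^*\times\cn{\bv c_2\star\bv u^*}.
\end{gather}

\begin{definition}
$\Lambda$ is the meet of the following terms:
\begin{enumerate}
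\item $1$, the terms $\cn{\bv x}\to\cn{\bv x}$ for $\bv x\in\{\bv q,\bv c_1,\bv c_2\}$, and $\bv x\to\bv x$ for all remaining variables $\bv x\neq\bv p$;
\item $\Hd_{\bv p}(I)$ for $I\in\Sigma_{\mathrm{out}}$, and $\Rf_{\bv p}(\mathrm G')$;
\item $\Hd_{\bv q}(I)$ for $I\in\Sigma_{\mathrm{in}}$, and $\Rf_{\bv q}(\mathrm G)$;
\item $\Hd_{\bv q\sqcup(\bv c_2\star\bv u^*)}(\mathrm K_j)$ for $j=0,1$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:equation}
$\Lambda\leq\bv p$ is valid if and only if the Boolean system has no solution.
\end{theorem}

The solution sets of $\bv b_0,\bv b_1$ will describe $X_0,X_1$. The inequalities (O2) keep these sets disjoint, and the (K$_j$) make them a solution. We need the count of $\bv a_4^*$ in (K$_j$) to depend continuously on the instance. A handler does not give this directly, and (O3), (O4) and (G$'$) serve to recover it.

We write $P=\dom\bv p$, $J=\dom\bv q$ and $C^i=\dom(\bv c_i\star\bv u^*)$. Let $C^i_n$ be the set of elements of $C^i$ whose instance of $\bv u^*$ has count $n$.

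\subsection{From a solution to a counterexample}

\begin{proposition}
\label{prop:counter}
If the system has a solution, then $\Lambda\leq\bv p$ is not valid.
\end{proposition}
\begin{proof}
Let the partition $(X_0,X_1)$ be a solution. Choose points $G'_v$, $E_\sigma$, $H_n$ for $v\in V$ and $\sigma,n\in\IN$, none of which is computable from the join of the others \cite[Exercise~VII.2.2]{Soa87}. Let $E$ be the join of the $E_\sigma$, and put $G_v=\langle G'_v,E\rangle$. We interpret the variables of $\Sigma(T)$ as in Section~\ref{subsec:mu}, using the standard model.

Let $Y_1(\sigma,n)$ be the set of points that cannot be computed from one of $G_{(2,\sigma)},G_{(3,\sigma)}$ together with at most $n$ of the $H$'s. Define $Y_2(\sigma,n)$ in the same way from $E_\sigma$. These sets are closed upwards under $\leqT$. For $n\in\IN$ put
\begin{gather*}
\bv u(n)=\{H_n\},\qquad\bv d_i(n)=Y_i(n,n),\qquad\bv f_i(n)=\bigcap_{\sigma\geq n}Y_i(\sigma,n),\\
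\dom\bv c_i=\bigcap_\sigma Y_i(\sigma,\sigma),\qquad J=\bv f_2(0),\qquad\bv r(n)=J\cup\{s(n)^\IN\},
\end{gather*}
where $s$ is a fixed element of $J$. Let $P$ be the set of non-computable points. The solutions of $\bv c_i,\bv q,\bv p$ are irrelevant. The instance $\nu\in\IN$ of $\bv g_j$ carries
\[\{(1,\nu)\}\cup\{(2,\sigma):R_j(\sigma,\nu)\}\cup\{(3,\sigma):R_{1-j}(\sigma,\nu)\}\cup\{(4,n):n>\nu\}.\]
Finally, $\bv b_j$ has one instance. Its solutions are the $\langle\gamma,y\rangle$ such that either $\gamma\in X_j$ and $y$ computes every $G_v$, or $\gamma=\sigma2^\IN$ for a binary string $\sigma$ and $y$ computes $G_{(2,\sigma)}$ or $G_{(3,\sigma)}$.

We check that all inequalities in $\Sigma_{\mathrm{in}}$ and $\Sigma_{\mathrm{out}}$ except $\bv r\leq1$, and both (K$_j$), are Weihrauch reductions. For $\Sigma(T)$ this is Lemma~\ref{lem:problems}. For (I2) and (I3) it follows by comparing the sets carried.

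\emph{(I1).} For the instance $n$ of $\bv d_1$ we ask for $vy\in\mu(\{(2,n),(3,n)\})$. If $v$ is one of these two points, then $vy\in\mu(\{2,3\}\times\IN)$. Otherwise $y\in\bv d_1(n)$.

\emph{(O1).} Send $n$ to the instance $\langle n,n+1\rangle$. If $\Phi_k(H_m)\in\bv f_i(n+1)$, then $k\in Y_i(\sigma,n)$ for all $\sigma>n$. So $\langle y,k\rangle\in\bv f_i(n)$ for every $y\in\bv d_i(n)$. Also $\dom\bv c_i\subseteq\bv f_i(n)$.

\emph{(O2).} If $vy\in\mu(\emptyset)$ and $y'\in\bv f_1(0)$, then $v\langle y,y'\rangle\in\mu(\{2,3\}\times\IN)$. Next let $\langle\gamma_j,y_j\rangle$ solve $\bv b_j$ for $j=0,1$. As $X_0\cap X_1=\emptyset$, we can search for the first position where $\gamma_0,\gamma_1$ differ or are both $2$. If they differ, $\langle y_0,y_1\rangle$ computes two different $G_v$ and so lies in $\dom\bv c_1$. This gives an element of $C^1_0$. Otherwise both are $\sigma2^\IN$ and we know $\sigma$. Then $\langle y_0,y_1,H_0,\dots,H_\sigma\rangle\in\dom\bv c_1$, which gives an element of $C^1_{\sigma+1}$.

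\emph{(O3), (O4).} The first is trivial. A solution of $\widehat{\bv r}$ at $\langle0,1,2,\dots\rangle$ computes either $s$ or some other element of $J$, so it lies in $J$. Conversely, an element of $J$ solves every instance of $\bv r$.

\emph{(K$_j$).} Let $k$ be the code in an instance of $\bv a_i^*\star\bv b_{j'}$, where $i\in\{2,3\}$ and $j'\in\{0,1\}$. From $k$ we enumerate the triples $(\tau,\eta,F)$ with $\tau$ binary such that $\Phi_k\langle\gamma,y\rangle$ determines the list $F$ of numbers after reading only the prefixes $\tau$ of $\gamma$ and $\eta$ of $y$. Call $\sigma$ \emph{secured} if within $|\sigma|$ steps a triple appears such that $\tau$ is a prefix of $\sigma$ and all strings in $F$ are shorter than $\sigma$. The unsecured strings form a tree $A_{j'}$ computable from $k$. Every $\beta\in X_{j'}$ has a secured prefix, since $\langle\beta,y\rangle$ solves $\bv b_{j'}$ for some $y$.

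Any $vy\in\mu(\{i\}\times A_{j'})$ lets us solve the given instance of $(\bv a_i^*\star\bv b_{j'})\sqcap\bv w_i$. Indeed, $vy$ solves $\bv w_i$ unless $v=(i,\sigma)$ with $\sigma$ secured. In that case take a securing triple $(\tau,\eta,F)$. Then $\langle\sigma2^\IN,\eta y\rangle$ solves $\bv b_{j'}$ and is sent to the list $F$. As $\sigma\notin F$, the point $vy$ solves every entry of $F$.

So an instance of the left side of (K$_j$) yields trees $A_0,A_1$, and it is solved by any element of
\[\mu\bigl((\{2\}\times A_j)\cup(\{3\}\times A_{1-j})\cup(\{1,4\}\times\IN)\bigr).\]
By Lemma~\ref{lem:cover} we compute a cover $\nu$ avoiding $(A_0,A_1)$. The instances $\nu$ of $\bv g_j$ and $\bv m_1$ and the instances $0,\dots,\nu$ of $\bv a_4$ together carry a superset of this set.

Every instance of $\bv r$ has a computable solution. By Observation~\ref{obs:handlers}, all the $\Hd$--terms therefore have computable instances. So do the terms in item (1) of the definition of $\Lambda$. By Lemma~\ref{lem:problems} every certificate for (G) lies in $J$, so $\Rf_{\bv q}(\mathrm G)$ has a computable instance as well.

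Suppose (G$'$) had a computable certificate, with the list $n_1,\dots,n_m$ for $\bv d_2^*$. Choose $\sigma$ outside this list. Then $E_\sigma$ solves every $\bv d_2(n_l)$. It also computes an element of $C^2_{\sigma+1}$, since $\langle E_\sigma,H_0,\dots,H_\sigma\rangle\in\dom\bv c_2$. So $E_\sigma$ would compute an element of $J$, which is false. Hence all certificates for (G$'$) lie in $P$, and $\Rf_{\bv p}(\mathrm G')$ has a computable instance.

Thus $\Lambda$ has a computable instance and $\bv p$ has none.
\end{proof}

\subsection{Ladders and continuity}

For the converse, let the variables denote arbitrary problems with non-empty domains, and fix an instance of $\Lambda$. The next two lemmas describe what a machine can do by querying the inequalities of $\Sigma_{\mathrm{out}}$.

\begin{lemma}[Ladders]
\label{lem:ladder}
Given an instance $x_0$ of $\bv f_i$, queries to (O1) produce instances $\delta_0,\delta_1,\dots$ of $\bv d_i$ and, for each $n$, a code for
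\[\bv d_i(\delta_0)\oplus\dots\oplus\bv d_i(\delta_{n-1})\oplus C^i_n\ \to\ \bv f_i(x_0).\]
\end{lemma}
\begin{proof}
Querying the first inequality at $x_l$ gives $\delta_l$, $x_{l+1}$ and a code for
\[\bv d_i(\delta_l)\oplus(\bv u\to\bv f_i)(x_{l+1})\to\bv f_i(x_l).\]
Let $Q_l$ be the set of pairs consisting of $l$ instances of $\bv u$ and a code that maps their joint solutions into $\bv f_i(x_l)$. Querying the second inequality at $x_n$ gives a code for $C^i_n\to Q_n$. An element of $Q_{l+1}$, together with solutions to its first $l$ instances, gives an element of $(\bv u\to\bv f_i)(x_{l+1})$. So we obtain codes for $\bv d_i(\delta_l)\oplus Q_{l+1}\to Q_l$. Compose these for $l=n-1,\dots,0$.
\end{proof}

Two queries to (O4) give an instance $\langle r_0,r_1,\dots\rangle$ of $\widehat{\bv r}$, with solution set $H$, and codes $\rho$ for $H\to J$ and $\rho'$ for $J\to H$. Queries to $\bv r\leq1$ give solutions $y_l\in\bv r(r_l)$, one at a time. We can therefore begin to write down an element of $J$ before we possess one.

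Write $t\leq s$ for (K$_j$), and let $h$ be its $(J+C^2)$--handler. The \emph{count} of a certificate for (K$_j$) is the count of its instance of $\bv a_4^*$. We consider the sequences
\[\xi^\infty=(0y_0,0y_1,\dots)\quad\text{and}\quad\xi^{m,k,c}=(0y_0,\dots,0y_{m-1},1\langle k,c\rangle,1\langle k,c\rangle,\dots).\]
From $\rho,\rho'$ and such a sequence $\xi$ we uniformly compute a code $\kappa(\xi)$ of the following procedure. Its input is a certificate $e$, of count $n$ say.
\begin{itemize}
\item If one of the first $n$ items of $\xi$ has the form $1\langle k,c\rangle$, output $1c$.
\item Otherwise output $0\,\Phi_\rho\langle z_0,z_1,\dots\rangle$. Here $z_l=y_l$ if item $l$ is $0y_l$. If item $l$ is $1\langle k,c\rangle$, then $z_l$ is the $l$--th component of $\Phi_{\rho'}\Phi_k(e)$.
\end{itemize}
For $m\geq1$ we say that $(x,m,n)$ is \emph{observed} if the computation of $\Phi_h\langle\kappa(\xi^\infty),x\rangle$, reading only the first $m$ items of $\xi^\infty$, shows that the output either begins with $0$, or is $1c$ for a $c$ of count $n$. This is semidecidable from $x,h,\rho,\rho'$ and $y_0,\dots,y_{m-1}$.

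\begin{lemma}[Continuity]
\label{lem:continuity}
Let $x\in\dom t$.
\begin{enumerate}
\item If all $y_l$ have been obtained, there are $m,n$ such that $(x',m,n)$ is observed for all $x'$ in a neighbourhood of $x$.
\item Let $(x,m,n)$ be observed. From $c\in C^2$ and a code for $C^2_n\to J$ we can compute a $J$--handler for the problem of finding a certificate at $x$ of count at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The code $\kappa(\xi^\infty)$ sends every certificate into $0J$. So $\Phi_h\langle\kappa(\xi^\infty),x\rangle$ is defined and lies in $J+C^2$. Its first digit, and its count if it has one, depend on finitely much of $\xi^\infty$ and $x$.

(2) Let $k$ map the certificates at $x$ of count at most $m$ into $J$. Then $\kappa(\xi^{m,k,c})$ maps these into $0J$, because replacing the first $m$ components of an element of $H$ by $y_0,\dots,y_{m-1}$ keeps it in $H$. All other certificates are mapped to $1c$. Hence $\Phi_h\langle\kappa(\xi^{m,k,c}),x\rangle\in J+C^2$. The first $m$ items of $\xi^{m,k,c}$ are those of $\xi^\infty$, so this value lies in $J+C^2_n$. In both cases we obtain an element of $J$.
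\end{proof}

\subsection{The machine}

We describe a machine which receives an instance of $\Lambda$ and queries only $\Sigma_{\mathrm{out}}$. It builds a growing finite realized diagram for $\Sigma_{\mathrm{in}}$ and the goal (G). It starts with the given instances of the variables of $\Sigma_{\mathrm{in}}$, and with the instance $\theta_0=W_1\vee\dots\vee W_\ell$ of $\bv w_L$ provided by $\Rf_{\bv q}(\mathrm G)$. It then interleaves the following activities.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item It performs rounds for $\Sigma(T)$.

\item It queries the first inequality of (O2) at $W_2\vee W_3$. This gives a generator $\zeta$ labelled $\bv z$ and an instance of $\bv f_1$. From the latter, Lemma~\ref{lem:ladder} gives generators $\delta_0,\delta_1,\dots$ labelled $\bv d_1$.

It queries the second inequality of (O2). This gives instances of $\bv b_0,\bv b_1$, with solution sets $B_0,B_1$, and a code $\lambda$ for $B_0\oplus B_1\to C^1$. For $\eta\in\IN^{<\IN}$ it adds unlabelled generators $B_j^\eta$, realized by $B_j\cap\eta\Baire$, and relations $B_j^\eta\leq B_j^{\eta'}$ whenever $\eta'$ extends $\eta$. Whenever it sees that prefixes $\eta_0,\eta_1$ of the two arguments force the value of $\Phi_\lambda$ to have count $n$, it adds the relation
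\begin{equation}
\label{eq:ladder}
W_2\vee W_3\ \leq\ \zeta\vee\delta_0\vee\dots\vee\delta_{n-1}\vee B_0^{\eta_0}\vee B_1^{\eta_1}.
\end{equation}
This is realized by composing $\lambda$, the code from Lemma~\ref{lem:ladder} and the first certificate.

\item Using (O3) and Lemma~\ref{lem:ladder}, it obtains instances $\delta'_0,\delta'_1,\dots$ of $\bv d_2$ and codes for
$\bv d_2(\delta'_0)\oplus\dots\oplus\bv d_2(\delta'_{n-1})\oplus C^2_n\to J$.
Using (O4), it obtains $\rho$, $\rho'$ and $y_0,y_1,\dots$.

\item It adds demands, as we explain next.
\end{enumerate}

A \emph{table} for $(i,j)$, where $i\in\{2,3\}$, is a sequence of pairs $(\eta_l,F_l)$. Here $\eta_l\in\IN^{<\IN}$ and $F_l$ is a finite list of generators labelled $\bv a_i$. The table yields a code of the map that sends $y$ to the instance $F_l$ of $\bv a_i^*$, for the least $l$ such that $y$ extends $\eta_l$. This code depends continuously on the table. If every $y\in B_j$ extends some $\eta_l$, we obtain an instance of $\bv a_i^*\star\bv b_j$.

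A table is \emph{finite} if from some point on it repeats a pair $(\varepsilon,F)$. A finite table always gives an instance. From a solution to it we can compute an element of $|\theta|$, where
\[\theta=\bigwedge_l\Bigl(B_j^{\eta_l}\vee\bigvee F_l\Bigr).\]
Consider finite tables for $(2,j)$ and $(3,1-j)$, with terms $\theta$ and $\theta'$. Together with $W_1,\dots,W_4$ they give an instance $x$ of the left side of (K$_j$). A solution to $x$ computes an element of $|\tau|$ for
\[\tau=(\theta\wedge W_2)\vee(\theta'\wedge W_3)\vee W_1\vee W_4.\]
In (M4) the machine runs through all such $x$. Whenever some $(x,m,n)$ is observed, it adds the demand
\begin{equation}
\label{eq:demand}
\tau\in\bv g_j\times\bv m_1\times\bv a_4^m,
\end{equation}
where $\bv a_4^m$ is the $m$--fold product, and records $n$ as the \emph{level} of this demand.

Meanwhile the machine searches for a proof that one of the finite diagrams built so far has no model. If it finds one, it stops as in the next lemma.

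\begin{lemma}
\label{lem:stop}
If one of the finite diagrams has no model, then after finitely many further queries the machine can compute an element of $P$.
\end{lemma}
\begin{proof}
Let $N$ bound the levels of the demands of this diagram, and continue (M3) up to $N$. Suppose we are given solutions to $\delta'_0,\dots,\delta'_{N-1}$ and some $c\in C^2$. Then we have codes for $C^2_n\to J$ for all $n\leq N$. Lemma~\ref{lem:continuity}(2) gives a $J$--handler for each demand, after padding lists of $\bv a_4$--instances to length $m$. The instance of $\Lambda$ contains $J$--handlers for $\Sigma_{\mathrm{in}}$, and a code that turns certificates for (G) at $\theta_0$ into elements of $J$. By Lemmas~\ref{lem:chase} and~\ref{lem:queries} we can compute an element of $J$.

This computation is uniform in the given solutions and $c$. A code for it, together with the list $\delta'_0,\dots,\delta'_{N-1}$, is a certificate for (G$'$). The instance of $\Rf_{\bv p}(\mathrm G')$ turns it into an element of $P$.
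\end{proof}

\subsection{From a counterexample to a solution}

\begin{proposition}
\label{prop:solution}
If $\Lambda\leq\bv p$ is not valid, then the system has a solution.
\end{proposition}
\begin{proof}
Take a counterexample. By Observation~\ref{obs:shape} all variables denote problems with non-empty domains. An instance of $\Lambda$ contains $P$--handlers for $\Sigma_{\mathrm{out}}$. If the machine always stopped, Lemmas~\ref{lem:stop} and~\ref{lem:queries} would give $\Lambda\leqW\bv p$. So it has an infinite run on some instance. All finite diagrams of this run have models, and by compactness so has their union $\Delta$.

In a model of $\Delta$ we have $W_i\notin\bv m_i$ for all $i$, so Lemma~\ref{lem:structure} gives a model $M$ of $T$. It may be non-standard. By (M1), the downsets generated by the generators of $\Delta$ also satisfy $\Sigma(T)$. Apply Lemma~\ref{lem:structure}(3) to the axioms for zero, successor and equality. For $i\in\{2,3\}$ and $\sigma\in\IN$ this gives a point $v_{i,\sigma}\in U_i$ which represents the numeral $\sigma$ and lies in the support of a generator labelled $\bv a_i$.

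Call $\eta$ \emph{$j$--visible} at a point $v$ if $v\notin\supp B_j^\eta$. Prefixes of $j$--visible strings are $j$--visible. Call a set $A$ of binary strings \emph{$(i,j)$--small} if every $y\in B_j$ has a prefix that is $j$--visible at $v_{i,\sigma}$ for only finitely many $\sigma\in A$.

\medskip
\noindent\emph{Claim 1.} Any $y\in B_0$ and $y'\in B_1$ have prefixes $\eta_0,\eta_1$ such that there are only finitely many points $v_{i,\sigma}$ at which $\eta_0$ is $0$--visible and $\eta_1$ is $1$--visible.

Some prefixes determine the count $n$ of $\Phi_\lambda\langle y,y'\rangle$, so that \eqref{eq:ladder} belongs to $\Delta$. The support of $\zeta$ is empty. By (I1) and Lemma~\ref{lem:structure}(2), the support of each $\delta_l$ contains at most two of the $v_{i,\sigma}$. All the remaining ones lie in $\supp B_0^{\eta_0}\cup\supp B_1^{\eta_1}$.

\medskip
\noindent\emph{Claim 2.} If $A_j$ is $(2,j)$--small and $A_{1-j}$ is $(3,1-j)$--small, then some cover avoids $(A_0,A_1)$.

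We may add $\varepsilon$ to both sets. Form a table for $(2,j)$ as follows. List all $\eta$ that are $j$--visible at $v_{2,\sigma}$ for only finitely many $\sigma\in A_j$. Pair each with generators labelled $\bv a_2$ whose supports contain these finitely many points. Form a table for $(3,1-j)$ from $A_{1-j}$ in the same way. By smallness, the two tables give an instance $x$ of the left side of (K$_j$). It need not be computable from anything the machine has seen.

Keep the first $s$ pairs of each table, and continue with $(\varepsilon,F)$, where the supports of the generators in $F$ contain all $v_{i,\sigma}$ with $\sigma\leq s$. These finite tables give instances $x_s$ converging to $x$, with terms $\tau_s$. For $\sigma\in A_j$ with $\sigma\leq s$, the point $v_{2,\sigma}$ lies in the support of every $B_j^{\eta_l}\vee\bigvee F_l$ of the first table. Likewise for the second. Hence $\supp\tau_s$ contains
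\[\{v_{2,\sigma}:\sigma\in A_j,\ \sigma\leq s\}\ \cup\ \{v_{3,\sigma}:\sigma\in A_{1-j},\ \sigma\leq s\}\ \cup\ \supp W_1\ \cup\ \supp W_4.\]

By Lemma~\ref{lem:continuity}(1) there is a single $m$ such that, for all large $s$, the demand \eqref{eq:demand} for $\tau_s$ belongs to $\Delta$. For such $s$ write $\supp\tau_s=K\cup K'\cup K''$ with $K\in\bv g_j$, $K'\in\bv m_1$ and $K''\in\bv a_4^m$. The displayed points of sorts $2$ and $3$ lie in $K$. So does some $v\in\supp W_1$, since $\supp W_1\notin\bv m_1$. By (I2) we have $v\in U_1$.

By (I3), every $v'\in U_4\cap K$ satisfies $[v]<[v']$. So every $v'\in U_4$ with $[v']\leq[v]$ lies in $K''$. By Lemma~\ref{lem:structure}(2), at most $m$ elements of $M$ are $\leq[v]$. Thus $[v]$ is a numeral $\nu_s<m$. By (I3) again, $R_{j'}(\sigma,\nu_s)$ holds for both $j'$ and all $\sigma\in A_{j'}$ with $\sigma\leq s$. Some $\nu$ equals $\nu_s$ for infinitely many $s$. It codes a cover, because $\varepsilon\in A_0$, and it avoids $(A_0,A_1)$. This proves Claim~2.

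\medskip
Say that a sequence $(\sigma_n)$ of binary strings \emph{$(i,j)$--converges} to $\beta\in\Cantor$ if two conditions hold. First, each prefix of $\beta$ is a prefix of almost all $\sigma_n$. Second, there is $y\in B_j$ each of whose prefixes is $j$--visible at almost all $v_{i,\sigma_n}$. A set that is not $(i,j)$--small contains such a sequence. To see this, take $y$ witnessing that it is not small, choose distinct $\sigma_n$ in the set with $y{\upharpoonright}n$ $j$--visible at $v_{i,\sigma_n}$, and pass to a convergent subsequence. By Claim~1, the range of an $(i,j)$--convergent sequence is $(i,1-j)$--small.

Let $X_0$ be the set of limits of $(2,0)$--convergent sequences, and $X_1$ the set of limits of $(3,1)$--convergent sequences.

Suppose $\beta\in X_0\cap X_1$. The range $A_1$ of the first sequence is $(2,1)$--small, and the range $A_0$ of the second is $(3,0)$--small. By Claim~2 with $j=1$, some cover avoids $(A_0,A_1)$. By (C1), $\beta$ extends a member of some $D_{j'}$. Then so does an element of $A_{j'}$, a contradiction. So $X_0$ and $X_1$ are disjoint.

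Finally let $\pi\in[S]$, and put $A_j=\{\sigma:(\pi{\upharpoonright}|\sigma|,\sigma)\in S_j\}$. By (C2) no cover avoids $(A_0,A_1)$. By Claim~2 with $j=0$, either $A_0$ is not $(2,0)$--small or $A_1$ is not $(3,1)$--small. So for some $j$ the tree $A_j$ contains a sequence converging to some $\beta\in X_j$. Then $(\pi,\beta)\in[S_j]$. Hence $(X_0,X_1)$ is a solution.
\end{proof}

Propositions~\ref{prop:counter} and~\ref{prop:solution} prove Theorem~\ref{thm:equation}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:boolean} to the negation of the given sentence, and then Theorem~\ref{thm:equation}. The upper bound for both theories is Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The consequences of a set definable in second-order arithmetic form a definable set. By Theorem~\ref{thm:main} and Tarski's theorem on the undefinability of truth, the set of valid equations is not definable there.

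(2) The continuum hypothesis holds if and only if $\Cantor$ has a linear order in which every element has only countably many predecessors. This is a $\Sigma^2_1$ sentence, and all our arguments take place in $\mathrm{ZFC}$.
\end{proof}

\section{Comparison to other structures}
\label{sec:comparison}

Several neighbouring logics have recently been proved undecidable by tiling arguments. They include the modal logic of union on powersets (\name{Knudstorp} \cite{Knu25}), the logic of bunched implications (\name{Galatos}, \name{Jipsen}, \name{Knudstorp} \& \name{Ramanayake} \cite{GJKR26}), and Medvedev's logic of finite problems (\name{Almeida} \& \name{Knudstorp} \cite{AK26}, \name{Pawlowski} \cite{Paw26}). Section~\ref{sec:fo} is related to these in that it works with families of sets under pointwise union, but it does not use their results. The much higher complexity of $\Wei$ comes from Lemma~\ref{lem:continuity}(1), which applies to all instances and not only to those that a proof search can reach.

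Theorem~\ref{thm:main} settles the full signature, and every expansion of it that satisfies Proposition~\ref{prop:upper}. Some fragments remain open. We do not know whether the theory in Theorem~\ref{thm:finitary} is computably enumerable. The operator $\widehat{\phantom{f}}$ occurs only in (O4), and we do not know whether it can be avoided. Finally, our counterexamples use degrees without computable instances, so the proof does not determine the equational theory of the pointed degrees.

\end{document}
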